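# Heavy gluinos with less tuning from a relevant top Yukawa coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong dynamics near the weak scale has been proposed as a way to erase the effect of heavy superpartners on the Higgs soft mass, but with assumed anomalous dimensions. We show that unitarity prevents a singlet sector coupled through the gaugino mass operator from doing this. We then give a renormalisable theory that succeeds. The third generation quarks sit at a superconformal fixed point, the Higgs stays weakly coupled, and $y_t^2$ falls inversely with energy, with an exponent fixed exactly by an R-symmetry. The top loop then becomes independent of the mediation scale. For mediation at $10^{16}$ GeV, a 5 TeV Majorana gluino and 1.3 TeV stops, the overall tuning is one part in 15 at leading logarithmic order. The earlier proposal gave one part in 70 for a 4 TeV gluino at this mediation scale. An incalculable threshold correction, of a kind also omitted there, could raise our figure to about 50.

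## 1 Introduction

Supersymmetry (SUSY) stabilises the electroweak (EW) scale, but collider limits on coloured superpartners leave most models tuned at the percent level or worse. The gluino is especially costly if the mediation scale $M_*$ is high. It raises the stop masses throughout the renormalisation group (RG) flow, and the stops feed into the Higgs soft mass over the same range.

Hardy [1] proposed removing this effect by hidden sector renormalisation [2]. Suppose a strongly coupled sector gives the soft mass operators an anomalous dimension $\gamma$, down to a scale $\Lambda$ near the weak scale. A contribution generated at energy $E$ then survives only as

$$\delta m_{H_u}^2(\Lambda)=\delta m_{H_u}^2(E)\left(\frac{\Lambda}{E}\right)^{\gamma}. \tag{1.1}$$

Assuming $\gamma=1$, he found overall tunings of one part in 70 for a 4 TeV gluino with $M_*=10^{16}$ GeV, and one part in 20 for a 2.5 TeV gluino with $M_*=10^6$ GeV. He left open whether any theory has the required dynamics.

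Later studies [3–5] respect the bootstrap bounds [6] and end the strong coupling at $10^9$–$10^{11}$ GeV. They still assume the exponent, and the gluino acts unimpeded at lower scales. Weakly coupled fixed points give the wrong sign, unless conserved currents are allowed [7].

In this paper we construct a theory in which the stop contribution obeys eq. (1.1), with $\gamma=1$ exactly, from $10^{16}$ GeV down to about 20 TeV. The anomalous dimension belongs to the chiral operator $Q_3\bar u_3$ to which the Higgs couples. It is therefore calculable at strong coupling, and the bounds on non-chiral operators do not restrict it.

Several ingredients are due to others. The closest model is that of Cohen, Hook and Torroba [8], who charge the third generation under a conformal $SU(3)$ (see also [9]). There the Higgs joins the fixed point, so its soft mass depends on the gluino mass at one loop, as in the earlier conformal Higgs models [10]. We keep the Higgs out of the fixed point, which postpones this dependence to two loops.

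That a small top Yukawa coupling at high energies reduces tuning was pointed out in [10, 11]. Badziak and Harigaya [11] obtain it from the logarithmic running of a new gauge interaction. With a twin Higgs added, they reach 5–10% tuning for a 2 TeV gluino and high scale mediation [12]. A comparable insensitivity to the gluino is known with Dirac gauginos [13] or a warped extra dimension [14]. Here it is obtained for a Majorana gluino in a four dimensional gauge theory.

Section 2 explains why a singlet sector fails and derives the new mechanism. Section 3 evaluates the tuning, Section 4 gives the explicit model, and we conclude in Section 5.

## 2 Renormalisation by a strongly coupled sector

We first consider a unitary singlet sector that generates a gaugino mass through

$$\mathcal L\supset\frac{1}{4g^2}\int d^2\theta\,(1+2S)\,W^\alpha W_\alpha+\text{h.c.},\qquad S=\phi+\sqrt2\,\theta\psi+\theta^2F, \tag{2.1}$$

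so that $M=|\langle F\rangle|$. We take this coupling to be valid up to $M_*$.

At second order in $S$, scalar masses come from $\langle S(x)S^\dagger(0)\rangle$ multiplied by a visible sector correlator. The latter is supersymmetric at this order. After integrating by parts, the component terms therefore combine into the point-split D-term of $S^\dagger S$,

$$\mathcal M^2(x)=M^2+\int ds\,\big[\rho_F(s)+s\rho_\phi(s)-2s\rho_\psi(s)\big]D_s(x). \tag{2.2}$$

Here $D_s$ is the Euclidean propagator of mass $\sqrt s$. The spectral densities are non-negative, and unbroken SUSY would give $\rho_F=s\rho_\phi=s\rho_\psi$.

Dimensional analysis fixes the weight of $\mathcal M^2$ in the scalar mass, and the spurion limit $\mathcal M^2=M^2$ fixes its coefficient. For a scalar with quadratic Casimir $C$,

$$\delta m^2=\frac{8Cg^2}{16\pi^2}\int\frac{dx}{x}\,\mathcal M^2(x).$$

Suppressing the running at energy $E$ thus means making $\mathcal M^2(1/E)$ small, and only the fermionic term in eq. (2.2) can do this.

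To bound that term, set $w=\sqrt s\,x$ and use

$$4\pi^2x^2D_s(x)=wK_1(w)=\int_w^\infty dr\,\sqrt{r^2-w^2}\,e^{-r}.$$

Since $r-w\le\sqrt{r^2-w^2}\le r$, this lies between $e^{-w}$ and $(1+w)e^{-w}$. For $x\ge10x_0$ it follows that

$$\frac{sD_s(x)}{D_s(x_0)}\le\frac{x_0^2}{x^4}\,w^2(1+w)e^{-0.9w}\le\frac{2.5\,x_0^2}{x^4}.$$

Choosing $x_0=1/M_*$ gives, for $E\le M_*/10$,

$$\mathcal M^2(1/E)\ge M^2-5G\,\frac{E^4}{M_*^2},\qquad G=\int ds\,\rho_\psi(s)\,D_s(1/M_*). \tag{2.3}$$

SUSY is restored at short distances, so $G$ is the mean square fluctuation of $S$, and the expansion in $S$ requires $G\lesssim1$. Halving the running then needs $E\gtrsim0.56\sqrt{MM_*}$. For the two examples of [1] this is about 30 TeV and over $10^9$ GeV, whereas the suppression was assumed to continue to 2 and 5 TeV.

A limit of this size was estimated in [3, 4]. Eq. (2.3) shows that it cannot be evaded by keeping hidden states light. The strong sector must instead carry Standard Model charges or couple directly to visible matter. Both options were raised in [1], but not realised.

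Suppose then that $Q_3$ and $\bar u_3$ belong to a sector that is superconformal between $\Lambda$ and $M_*$, in which $\mathcal O=Q_3\bar u_3$ has dimension $2-\gamma/2$ with $\gamma>0$. The gaugino mass $M_B$ belongs to a weak, asymptotically free group $SU(3)_B$, which gauges a flavour symmetry of this sector and becomes colour below $\Lambda$. We work exactly in the strong couplings, and to first order in $g_B^2$ and $y_t^2$.

Soft terms are treated as components of superfield couplings [15]. Those of the strong sector deform it by

$$\int d^4\theta\,\Big(\sum_JV_J\,J+\sum_kE^{-\nu_k}C_kL_k\Big).$$

The $J$ are conserved currents. The $L_k$ are the other real scalar primaries, of dimension $2+\nu_k$, and unitarity gives $\nu_k>0$. We require that a symmetry forbids $SU(3)_B$ from sourcing any $J$. With $t=\ln E$, the flow is then

$$\frac{dV_J}{dt}=0,\qquad\frac{dC_k}{dt}=\nu_kC_k+r_k\frac{\hat g_B^2}{16\pi^2}, \tag{2.4}$$

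where the $r_k$ are pure numbers and the superfield $\hat g_B^2$ has $\theta^4$ component $2g_B^2M_B^2$. The solution is

$$C_k(E)=C_k(M_*)\Big(\frac{E}{M_*}\Big)^{\nu_k}-\frac{r_k}{16\pi^2}\int_E^{M_*}\frac{dE'}{E'}\Big(\frac{E}{E'}\Big)^{\nu_k}\hat g_B^2(E'). \tag{2.5}$$

The integral is dominated by $E'\sim E$. The gaugino therefore leaves a one loop offset, without a large logarithm, of order

$$m_g^2\equiv\frac{32}{3}\,\frac{g_B^2M_B^2}{16\pi^2}.$$

Now couple a weakly interacting Higgs through $W=y_0H_u\mathcal O$. We normalise the running coupling by writing the Higgs anomalous dimension as $3\hat y^2/16\pi^2$. Conformal perturbation theory gives

$$\hat y^2(E)=\frac{|y_0|^2}{Z_HZ_{\mathcal O}}\Big(\frac{M_*}{E}\Big)^{\gamma},\qquad\ln Z_{\mathcal O}=\sum_Jq_JV_J+\sum_kc_kC_k. \tag{2.6}$$

The $q_J$ are the charges of $\mathcal O$, and the $c_k$ are set by its OPE coefficients [7]. Taking $\theta^4$ components,

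$$\frac{dm_{H_u}^2}{dt}=\frac{6y^2(\Lambda)}{16\pi^2}\Big(\frac{\Lambda}{E}\Big)^{\gamma}\big(m_{H_u}^2+m_{\mathcal O}^2+|A_t|^2\big), \tag{2.7}$$

$$m_{\mathcal O}^2=2m_J^2-2\sigma m_g^2(E)+O\big((E/M_*)^{\nu}\big).$$

Here $m_J^2$ is the constant contribution of the $V_J$, $\sigma$ is a pure number, and $\nu$ is the smallest $\nu_k$.

Eq. (2.7) has the form of eq. (1.1). Integrating it, and neglecting the slow running of $m_g^2$, the whole conformal regime contributes

$$\delta m_{H_u}^2=-\frac{6y^2(\Lambda)}{16\pi^2\gamma}\big(m_{H_u}^2+2m_J^2-2\sigma m_g^2+|A_t|^2\big)+O\big((\Lambda/M_*)^{\min(\nu,\gamma)}\big). \tag{2.8}$$

The logarithm $\ln(M_*/\Lambda)$ has been replaced by $1/\gamma$, and the gluino appears only at two loops. If the Higgs were part of the fixed point, $m_{H_u}^2$ would itself be of order $m_g^2$. Here that offset is multiplied by $12y_t^2/(16\pi^2\gamma)\approx0.05$. Unlike in [1], the boundary value of $m_{H_u}^2$ is not erased, so it must be counted in the tuning.

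## 3 Fine tuning with a relevant top Yukawa coupling

We adopt the measure of [1],

$$Z_i=\frac{\partial\ln m_Z^2}{\partial\ln p_i},\qquad m_Z^2=-2\big(m_{H_u}^2+|\mu|^2\big), \tag{3.1}$$

where the $p_i$ are the squared soft masses and $|\mu|^2$ at $M_*$. The overall tuning is the largest $|Z_i|$. As in [1], we switch off the strong dynamics abruptly at $\Lambda$, keeping couplings and masses continuous.

The model of Section 4 has $\gamma=1$ exactly, with lowest order estimates $\sigma=1/2$ and $\nu=0.3$. It allows $m_J^2=A_t=0$ at the boundary, which we assume. Since the other $SU(3)$ is strongly coupled, $g_B\approx g_3$ and $M_B\approx M_3$ at $\Lambda$. For the couplings there we take $g_3^2=1.0$, $g_2^2=0.42$, $g_1^2=0.23$ and $y_t^2=0.65$.

Below $\Lambda$ the MSSM equations apply. Each stop mass squared runs as $m_g^2[\ln(\Lambda/E)-\sigma]$ until the gluino decouples, giving

$$m_{\tilde t}^2=u\,m_g^2,\qquad u=\ln\frac{\Lambda}{M_3}-\sigma,\qquad m_g^2=0.068\,M_3^2. \tag{3.2}$$

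The Higgs mass collects contributions from three ranges of energy. In units of $-12y_t^2m_g^2/16\pi^2$, they are $-\sigma/\gamma$ above $\Lambda$, $(u^2-\sigma^2)/2$ between $\Lambda$ and $M_3$, and $u\ell$ below $M_3$, where $\ell=\ln(M_3/m_{\tilde t})$. Their sum is

$$\delta_t=-\frac{12y_t^2}{16\pi^2}\,m_g^2\Big(u\ell+\frac{u^2}{2}+c\Big),\qquad c=-\frac{\sigma}{\gamma}-\frac{\sigma^2}{2}=-\frac58. \tag{3.3}$$

This does not depend on $M_*$. The A-term generated below $\Lambda$ changes it by a few percent.

A dependence on $M_*$ remains through the EW gauge couplings. The first two generation squarks are charged under $SU(3)_B$, whose beta function coefficient is $-2$. Starting from zero, they run to

$$m_{\tilde q}^2(E)=\tfrac43\big[M_B^2(E)-M_B^2(M_*)\big],$$

with $M_B\propto g_B^2$. Including the running below $\Lambda$, they end at $m_{\tilde q}\approx0.98M_3$.

These squarks feed into the Higgs mass at two loops [16]. For $M_*=10^{16}$ GeV we have $\int m_{\tilde q}^2\,dt\approx(8.6+1.4)M_3^2$, from above and below $\Lambda$ respectively. Hence

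$$\delta_q=-\int\frac{dt}{(16\pi^2)^2}\Big(18g_2^4+\frac{66}{25}g_1^4\Big)m_{\tilde q}^2\approx-1.5\times10^{-3}M_3^2, \tag{3.4}$$

where the weighted mean of the bracket is 3.7. A boundary mass $m_0$ for these squarks would add $-0.005\,m_0^2$. We take $\mathrm{Tr}(Ym^2)=0$. The sleptons need positive boundary masses, whose effect is negligible.

Integrating the one loop EW gaugino terms, with the beta functions of Section 4, gives

$$\delta_{EW}\approx0.72\,M_2^2+0.26\,M_1^2 \tag{3.5}$$

in terms of the weak scale masses.

At fixed $\Lambda$, the derivatives of $u$ and $\ell$ with respect to $\ln M_3^2$ are $-1/2$ and $1/(4u)$. The gluino tuning is therefore

$$Z_{M_3}=N\Big(u\ell+\frac{u^2}{2}+c-\frac{\ell+u}{2}+\frac14\Big)-\frac{2\delta_q}{m_Z^2},\qquad N=\frac{24y_t^2}{16\pi^2}\frac{m_g^2}{m_Z^2}. \tag{3.6}$$

Take $M_3=5$ TeV and $u=1$. Then $\Lambda=22$ TeV, $m_{\tilde t}=1.3$ TeV, $\ell=1.35$ and $N=20$, so

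$$Z_{M_3}=20(0.92+c)+9\approx15.$$

In units of $m_Z^2/2$, the total negative contribution is $20(1.85+c)+9\approx33.5$, so the positive terms must supply 32.5. Choosing $\mu=250$ GeV supplies 15, and $M_2=290$ GeV supplies 14.6. The remaining 3 come from the bino and the boundary Higgs mass. No $|Z_i|$ exceeds 15.

Boundary masses in the strong sector that respect its flavour symmetry are suppressed by $(\Lambda/M_*)^\nu\approx3\times10^{-4}$. They may be as large as $M_3$ without affecting these numbers. At fixed $u$ the tuning scales as $M_3^2$, which gives the following comparison.

| | Ref. [1] | Ref. [1] | This work | This work |
|---|---|---|---|---|
| $M_*$ (GeV) | $10^{16}$ | $10^6$ | $10^{16}$ | $10^{16}$ |
| Gluino (TeV) | 4 | 2.5 | 5 | 6 |
| Light flavour squarks (TeV) | about 1.4 | 1.55 | 4.9 | 5.9 |
| Stops (TeV) | about 1.4 | 1.55 | 1.3 | 1.56 |
| Exponent $\gamma$ | assumed | assumed | exact | exact |
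| Overall tuning | 70 | 20 | 15 | 22 |

The sensitivity to the gluino alone is similar to that in [1], but now no other soft parameter is worse. The last column matches the best example of [1] in stop mass and roughly in tuning. Its gluino is 2.4 times heavier, and its mediation scale is ten orders of magnitude higher.

The exit scale was not counted as a parameter in [1]. For the 5 TeV example, the sensitivity to $\Lambda^2$ is $N[(\ell+u)/2-1/4]=18.5$ at fixed $y_t$. At fixed ultraviolet couplings $y_t^2\propto1/\Lambda$, and this falls to 6.

The main uncertainty is the threshold at $\Lambda$. Once $u$ is defined by the physical stop mass, the logarithmic terms in eq. (3.3) are fixed, and all the unknown strong dynamics enters through $c$. The value $-5/8$ is an estimate. For $|c|\le1$, the 5 TeV example has an overall tuning between about 10 and 50.

The improvement on the high scale example of [1] holds throughout this range. The improvement on one part in 20 holds in the abrupt approximation that both calculations use, and we do not claim it beyond that.

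## 4 Model building

We now give a theory with the properties used above.

### The conformal sector

The gauge group is $SU(3)_A\times SU(3)_B\times SU(2)_L\times U(1)_Y$. The leptons and Higgs fields are those of the MSSM, and the coloured fields are as follows.

| Field | $SU(3)_A$ | $SU(3)_B$ | $SU(2)_L\times U(1)_Y$ |
|---|---|---|---|
| $Q_3;\ \bar u_3,\bar d_3$ | $3;\ \bar3$ | 1 | as in the MSSM |
| $P_{1,2};\ \bar P_{1,2}$ | $3;\ \bar3$ | 1 | $1_{-1/3};\ 1_{1/3}$ |
| $\Sigma;\ \bar\Sigma$ | $3;\ \bar3$ | $\bar3;\ 3$ | $1_0$ |
| $Q_{1,2};\ \bar u_{1,2},\bar d_{1,2}$ | 1 | $3;\ \bar3$ | as in the MSSM |

All gauge anomalies cancel. Apart from the $\mu$ term and the other Yukawa couplings, the superpotential is

$$W=\kappa(\det\Sigma+\det\bar\Sigma)+y_0H_uQ_3\bar u_3-m\,\mathrm{Tr}\,\Sigma\bar\Sigma+m_PP\bar P. \tag{4.1}$$

Only $g_A$ and $\kappa$ are large at high energies. We write $q=(Q_3,P)$ and $\bar q=(\bar u_3,\bar d_3,\bar P)$, which form four flavours.

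With the three link flavours, $SU(3)_A$ has seven flavours and lies in the conformal window [17]. At that fixed point $\det\Sigma$ has dimension $18/7<3$, so $\kappa$ is relevant. At the end of the resulting flow, the superpotential requires $R_\Sigma=2/3$. Anomaly cancellation then reads

$$3+3\big(\tfrac23-1\big)+4(R_q-1)=0,\qquad\text{so}\qquad R_q=\tfrac12. \tag{4.2}$$

The operator $\mathcal O$ has $R=1$ and dimension $3/2$, which gives $\gamma=1$.

We make the standard assumption that this fixed point exists and has no accidental symmetries. This is not a theorem, but it passes the usual checks:

- Every gauge invariant chiral operator has dimension at least $3/2$.
- The matter contribution to $3\,\mathrm{Tr}R^3-\mathrm{Tr}R$ falls from 8.08 to 7 along the flow.
- The lowest order RG equations below have a stable zero.

The Higgs anomalous dimension is at most $3y_t^2/16\pi^2\approx0.012$. It would have to be $1/2$ for the Higgs to join the fixed point, so $y_0$ remains a small perturbation throughout.

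The $q$ fields enter the NSVZ beta functions with a factor $3/2$, and the links with a factor 1. The weak gauge groups then have

$$(b_B,b_2,b_1)=(-2,\ 7/4,\ 167/20).$$

They stay perturbative, with $\alpha^{-1}\approx21$, 23 and 19 at $10^{16}$ GeV.

### Soft terms at the fixed point

The determinants in eq. (4.1) are essential. Without them, an axial current distinguishing $\Sigma$ from $q$ would be conserved by the strong dynamics and sourced by $SU(3)_B$. It would drive the stop masses squared negative, with a large logarithm.

With them, the only conserved currents that are $SU(3)_B$ singlets belong to $SU(4)_q\times SU(4)_{\bar q}\times U(1)_V$. Each is either an adjoint or odd under charge conjugation. The $SU(3)_B$ interactions preserve these symmetries, so they cannot source the $V_J$ at any order. This is the condition used in eq. (2.4). Boundary masses that respect the same symmetries give $m_J^2=0$.

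The holomorphic soft terms are fixed by rescaling invariance. Let $\Lambda_A$ be the holomorphic scale of $SU(3)_A$. The combinations unchanged by anomalous rescalings of $\Sigma$, $\bar\Sigma$, $q$ and $\bar q$ are

$$y_0(\Lambda_A^2\kappa^2)^{1/4},\qquad m_P(\Lambda_A^2\kappa^2)^{1/4},\qquad m\,\kappa^{-2/3}.$$

The first has dimension $1/2$, which confirms $\gamma=1$. The last sets $\Lambda$.

The $\theta^2$ components of these combinations are RG invariant, and give $A_t$ and two B-terms. They vanish if the $SU(3)_A$ gaugino mass and the holomorphic soft terms vanish at $M_*$. This holds at leading order if the coloured messengers are charged only under $SU(3)_B$.

To estimate $\sigma$ and $\nu$, we use the NSVZ numerator with one loop anomalous dimensions, defined by $\Delta_i=1+\gamma_i$. The condition $\gamma_q=-1/4$ gives $g_A^2/8\pi^2=3/16$. Let $x=\delta\ln\hat g_A^2$, $z=\delta\ln|\hat\kappa|^2$ and $\eta=\frac83\hat g_B^2/16\pi^2$. Near the fixed point,

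$$\gamma_q=-\tfrac14(1+x),\qquad\gamma_\Sigma=\tfrac14(z-x)-\eta,$$

$$\frac{dx}{dt}=-\frac{3}{16}\big(2+8\gamma_q+6\gamma_\Sigma\big),\qquad\frac{dz}{dt}=6\gamma_\Sigma. \tag{4.3}$$

The stability matrix has trace $69/32$ and determinant $9/16$, so its eigenvalues are 0.30 and 1.85. The mode odd under charge conjugation has eigenvalue $3/2$. Hence $\nu\approx0.3$.

The stationary solution is $x=0$ and $z=4\eta$. The $\theta^4$ component of $z$ is $3m_\Sigma^2$ and that of $\eta$ is $m_g^2/2$, so $m_\Sigma^2=2m_g^2/3$. Next, $x=0$ implies the sum rule $3m_\Sigma^2+4m_q^2=0$. Therefore $m_q^2=-m_g^2/2$, which is $\sigma=1/2$. The coupling is not small, so these two numbers are estimates, unlike $\gamma$.

### Leaving the conformal regime

The mass $m$ produces a supersymmetric vacuum at $\Sigma=\bar\Sigma=(m/\kappa)\mathbb 1$, which breaks the two $SU(3)$ groups to colour. Writing the fluctuations as octets $\delta,\bar\delta$ and singlets $\chi,\bar\chi$,

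$$W=-\frac m2\,\mathrm{Tr}(\delta+\bar\delta)^2+3m\big(\chi^2+\bar\chi^2-\chi\bar\chi\big)+\dots \tag{4.4}$$

The octet $\delta-\bar\delta$ is eaten, and every other link state is massive. Holomorphic matching gives $M_3/g_3^2=M_B/g_B^2$.

What remains is the MSSM with two vector-like down quarks. We take their mass to be somewhat below $\Lambda$, and they can decay by mixing with the bottom quark. Quark mixing can arise from operators with a link insertion, as in [8].

The values of $\Lambda$, $m_P$ and $y_t(\Lambda)$ are technically natural, but are put in by hand. We have not analysed flavour constraints or the global vacuum structure. The negative offset may produce deeper vacua at field values above $\Lambda$.

### Other model building possibilities

The examples above have light EW gauginos, as in [12], and we have not checked them against direct searches. The wino can be made heavy by deconstructing $SU(2)_L$ at weak coupling [18]. The Higgs and third generation go on one site, and the other generations and the gaugino mass on the other.

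With vector mass $M_V$, the leading wino term becomes $6g_2^2M_2^2\ln(M_V/M_2)/16\pi^2$. For $M_2=1.1$ TeV and $M_V=8$ TeV, this corresponds to a tuning of about 9. The $g_2^4$ term in eq. (3.4) is also removed. There are further thresholds from the new links, so we have left this version out of the table.

Like the low tuning examples of [1], and unlike [12], ours need an additional quartic coupling to reach a Higgs mass of 125 GeV. The conformal dynamics of [8] suppresses an NMSSM singlet coupling. Here the Higgs is weakly coupled, so that option remains open.

## 5 Concluding remarks

Unitarity prevents a singlet sector coupled through eq. (2.1) from suppressing the gaugino driven running below about $\sqrt{MM_*}$. A conformal sector containing the top quark can remove its effect on the Higgs down to the TeV region, provided the Higgs stays weakly coupled. In the model given here the exponent is exact, and the top loop is finite as the mediation scale is raised.

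At the level of approximation of [1], the overall tuning is one part in 15 for a 5 TeV gluino with mediation at $10^{16}$ GeV. The main open problems are to calculate the threshold constant $c$ and to include the dynamics that raises the physical Higgs mass.
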